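\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\sL}{\mathfrak{s}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

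\title{Volume growth of manifolds covered by smoothly bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded domain in $\Cb^d$ with $C^{1,1}$ boundary is biholomorphic to the unit ball if it has a quotient in which the Kobayashi ball of radius $R$ has volume $o(e^{2dR})$. This growth condition is optimal. The result extends a theorem of Zimmer, in which the quotient has finite volume and the domain is pseudoconvex with $C^2$ boundary. Pseudoconvexity is not needed, and it suffices that the boundary be of class $W^{2,p}$ for some $p>2d-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Cb^d$ be a bounded domain. Its group of biholomorphisms $\Aut(\Omega)$ is a Lie group whose action on $\Omega$ is proper. Wong~\cite{W1977} and Rosay~\cite{R1979} showed that if $\partial\Omega$ is $C^2$ and this action is co-compact, then $\Omega$ is biholomorphic to the ball. Yau asked whether a quotient of finite volume would be enough, and Zimmer proved that it is.

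\begin{theorem}[Zimmer~\cite{Z2018}]\label{thm:Z}
A bounded pseudoconvex domain with $C^2$ boundary is biholomorphic to the unit ball if its quotient by some freely acting discrete group of automorphisms has finite Bergman, K\"ahler-Einstein, or Kobayashi-Eisenman volume.
\end{theorem}

In this paper we determine how fast the volume of the quotient may grow before this conclusion fails. Let $K_\Omega$ be the Kobayashi distance, normalized so that on the unit ball the distance from $0$ to $y$ is $\tanh^{-1}\norm{y}$. Throughout, $\Vol$ denotes the Bergman volume, the Kobayashi-Eisenman volume, or (when $\Omega$ is pseudoconvex) the K\"ahler-Einstein volume. Fix $y_0\in\Omega$. For a discrete group $\Gamma\leq\Aut(\Omega)$ with quotient map $\pi:\Omega\to\Gamma\backslash\Omega$, put
\[
V_\Gamma(R)=\Vol\big(\pi(\{y\in\Omega:K_\Omega(y_0,y)<R\})\big).
\]
For the unit ball and the trivial group, this is a constant times $\sinh^{2d}R$.

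\begin{theorem}\label{thm:main}
Suppose $\Omega\subset\Cb^d$ is a bounded domain whose boundary is $C^{1,1}$, or more generally $W^{2,p}$ for some $p>2d-1$. If there is a discrete group $\Gamma\leq\Aut(\Omega)$ with
\[
\liminf_{R\to\infty}e^{-2dR}\,V_\Gamma(R)=0,
\]
then $\Omega$ is biholomorphic to the unit ball.
\end{theorem}

\begin{remark} \
\begin{enumerate}
\item The growth condition is optimal. For $d\geq2$ there is a strongly convex domain with real analytic boundary, not biholomorphic to the ball, whose quotients have arbitrarily small positive values of $\limsup e^{-2dR}V_\Gamma(R)$. See Proposition~\ref{prop:sharp}.
\item The group need not act freely. For the Bergman and Kobayashi-Eisenman volumes we assume neither pseudoconvexity nor the completeness of any metric.
\item Zimmer extended the Wong-Rosay theorem on compact quotients to $C^{1,1}$ domains, and conjectured that Theorem~\ref{thm:Z} also holds for them~\cite[Section 1.1]{Z2019}. This conjecture is contained in the case of Theorem~\ref{thm:main} where $V_\Gamma$ is bounded.
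\item Recently Kuai, Liu, and Wu~\cite{KLW} proved that a bounded convex domain with a finite volume quotient is symmetric. Pu and Wang~\cite{PW} proved that a bounded pseudoconvex domain with piecewise $C^2$ boundary and such a quotient is a product of balls. Both proofs use a Liouville theorem for bounded subharmonic functions on complete manifolds of finite volume. For general manifolds that theorem already fails under cubic volume growth.
\end{enumerate}
\end{remark}

The smoothness of $\partial\Omega$ is used only to find many points of the following kind.

\begin{definition}\label{def:round}
A point $\xi\in\partial\Omega$ is \emph{round} if there are unitary coordinates $(w,z)\in\Cb\times\Cb^{d-1}$ centered at $\xi$ such that:
\begin{enumerate}
\item near $\xi$ we have $\Omega=\{\re w>\psi(\im w,z)\}$, where the Lipschitz constant of $\psi$ on the ball of radius $s$ about $0$ tends to $0$ with $s$;
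\item $\psi(u)=Q_\xi(u)+o(\norm{u}^2)$ for some real quadratic form $Q_\xi$;
\item $\Omega$ lies in a Euclidean ball whose boundary contains $\xi$.
\end{enumerate}
\end{definition}

Let $\sigma$ denote $(2d-1)$-dimensional Hausdorff measure. The \emph{volume entropy} of a Riemannian manifold or orbifold is $\liminf_{R\to\infty}R^{-1}\log v(R)$, where $v(R)$ is the Riemannian volume of the Riemannian ball of radius $R$ about a fixed point.

\begin{theorem}\label{thm:general}
Suppose $\Omega\subset\Cb^d$ is a bounded domain and $\partial\Omega$ contains a Borel set of round points with positive $\sigma$-measure. If $\Omega$ is not biholomorphic to the unit ball, then for every discrete group $\Gamma\leq\Aut(\Omega)$:
\begin{enumerate}
\item $\liminf_{R\to\infty}e^{-2dR}V_\Gamma(R)>0$;
\item in the Bergman metric, and in the K\"ahler-Einstein metric when $\Omega$ is pseudoconvex, the volume entropy of $\Gamma\backslash\Omega$ is at least that of the unit ball in the corresponding metric;
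\item $\sup_{y\in\Omega}\inf_{\gamma\in\Gamma\setminus\{1\}}K_\Omega(y,\gamma y)=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark} \
\begin{enumerate}
\item Part (2) is also sharp. Part (3) says that a quotient with bounded injectivity radius forces $\Omega$ to be the ball.
\item The hypothesis on round points holds if $\partial\Omega$ is $W^{2,p}$, $p>2d-1$, near a single point where it touches an enclosing sphere. It also holds for convex domains whose Gauss curvature is not almost everywhere zero. See Lemma~\ref{lem:exist}.
\item Theorem~\ref{thm:main} fails for Lipschitz domains, as the polydisk shows. We do not know whether it holds for all $C^1$ domains. The round points of such a domain can form a null set, and then our proof does not apply.
\item For a Kleinian group, Sullivan~\cite{S1981} showed that the quotient has negligible volume growth exactly when the action on the sphere is conservative; see also~\cite[Theorem 10.13]{CGYZ}. So the hypothesis of Theorem~\ref{thm:main} is an analogue of conservativity.
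\end{enumerate}
\end{remark}

\subsection{Outline of the proofs}
Let $S$ be the union of short inner normal segments over a suitable compact set $E$ of round points. Near $E$ the domain looks like the ball at the points of $S$, and the volume of $S$ grows like $e^{2dR}$. The main step, Theorem~\ref{thm:proper}, shows that unless $\Omega$ is the ball, only a relatively compact set of automorphisms can move a point of $S$ back into $S$. So $S$ maps to any quotient with bounded multiplicity.

If this fails, there are automorphisms which carry one normal segment close to another, in such a way that the two segments then separate. When $\Aut(\Omega)$ is discrete, we show that its orbits do not accumulate on $E$, and Harnack's inequality rules out this configuration. When $\Aut(\Omega)$ is not discrete, we study the growth of its vector fields along the normal segments. The configuration produces two fields which look like opposite parabolic fields of the ball. The flow of their bracket follows a normal segment to the boundary, and this forces $\Omega$ to be the ball.

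Several ingredients have antecedents. Proposition~\ref{prop:charts} is a version, for pointwise second order expansions, of Kim and Zhang's theorem on the squeezing function at spherically extreme points~\cite{KZ2016}. Lemma~\ref{lem:nondiscrete} rests on the idea that translations along a $C^1$ boundary rescale to automorphisms, as in Frankel~\cite{F1989}, Gupta-Seshadri~\cite{GS2017}, and Zimmer~\cite{Z2019}. Lemma~\ref{lem:three} is a three-scale inequality of the kind used by Simon~\cite{S1983}.

\section{Preliminaries}

\subsection{Notations}
We write $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the standard norm and Hermitian product, and $\Bb(y;r)$ for an open Euclidean ball. The letters $c,C$ denote positive constants which may change from line to line. Volumes in $\Gamma\backslash\Omega$ are computed away from the null set of points with non-trivial stabilizer.

Let $\gL$ be the Lie algebra of $\Aut(\Omega)$, viewed as the real Lie algebra of complete holomorphic vector fields. For $X\in\gL$ and $y\in\Omega$, let $\abs{X}_y$ be the Bergman length of $X(y)$, and put
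\[
\norm{X}_y^2=\abs{X}_y^2+\abs{\nabla X}_y^2,
\]
where $\nabla$ is the Levi-Civita connection of the Bergman metric. A Killing field is determined by its $1$-jet at one point, so $\norm{\cdot}_y$ is an inner product norm on $\gL$. It is continuous in $y$ and natural under biholomorphisms.

\subsection{The Siegel domain}
We use the following model of the ball:
\[
\Pc=\{(w,z)\in\Cb\times\Cb^{d-1}:\rho(w,z)>0\},\qquad \rho=\re w-\norm{z}^2,\qquad o=(1,0).
\]
The facts below are standard. The Bergman metric of $\Pc$ is, up to a constant factor, given on a vector $v=(v_1,v')$ by
\begin{equation}\label{eq:metric}
\frac{\abs{\partial\rho(v)}^2}{\rho^2}+\frac{\norm{v'}^2}{\rho},
\end{equation}
and $K_\Pc(o,\lambda o)=\frac12\abs{\log\lambda}$ for $\lambda>0$. The dilations $a_\lambda(w,z)=(\lambda w,\sqrt\lambda z)$ are automorphisms. Every $m\in\Aut(\Pc)$ is linear fractional and extends to $\partial\Pc\cup\{\infty\}$. If $m(\infty)=\infty$, then $m(\lambda o)=m(0)+\mu\lambda o$ for some $\mu>0$, so
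\begin{equation}\label{eq:fix}
\lim_{\lambda\to\infty}K_\Pc(m(\lambda o),\mu\lambda o)=0.
\end{equation}
If $m(\infty)\neq\infty$, then
\begin{equation}\label{eq:move}
m(\lambda o)=m(\infty)+O(1/\lambda)\quad\text{as }\lambda\to\infty.
\end{equation}

The Lie algebra $\sL$ of $\Aut(\Pc)$ consists of polynomial vector fields. It has a grading $\sL=\bigoplus_{j=-2}^2\sL_j$, where $(a_\lambda^{-1})_*$ acts on $\sL_j$ by $\lambda^{j/2}$. Hence there is $C_0\geq1$ such that for all $X=\sum X_j\in\sL$ and $\lambda>0$,
\begin{equation}\label{eq:weights}
C_0^{-1}\norm{X}_{\lambda o}\leq\max_j\lambda^{j/2}\norm{X_j}_o\leq C_0\norm{X}_{\lambda o}.
\end{equation}
Put
\[
T=i\partial_w,\qquad T'=iw(w\partial_w+z\cdot\partial_z),\qquad A=w\partial_w+\tfrac12z\cdot\partial_z.
\]
Then $\sL_{-2}=\Rb T$, $\sL_2=\Rb T'$, and $[T,T']=-2A$. The flow of $A$ is $s\mapsto a_{e^s}$, and $\ad A$ acts on $\sL_j$ by $j/2$. By~\eqref{eq:metric}, $\abs{A}^2$ is a constant times $1+(\im w)^2/\rho^2+\norm{z}^2/\rho$. So $\abs{A}$ attains its minimum exactly on the axis $\{\lambda o:\lambda>0\}$. Finally, Heisenberg translations preserve $T$ and $\rho$, so
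\begin{equation}\label{eq:T}
\norm{T}_q=\norm{T}_o/\rho(q)\qquad(q\in\Pc).
\end{equation}

\subsection{Exhausting sequences}
Call a sequence of injective holomorphic maps $\Phi_n:\Omega\to\Pc$ \emph{exhausting} if every compact subset of $\Pc$ lies in $\Phi_n(\Omega)$ for all large $n$.

\begin{lemma}\label{lem:exhaust}
Let $\Phi_n$ be exhausting and put $D_n=\Phi_n(\Omega)$.
\begin{enumerate}
\item The Kobayashi distance and metric, the Bergman and K\"ahler-Einstein metrics, and the three volume forms of $D_n$ converge locally uniformly to those of $\Pc$. The Bergman metrics converge with all derivatives. (The K\"ahler-Einstein statements are for pseudoconvex $\Omega$.)
\item Suppose $X_n\in\gL$, $\Phi_n(y_n)\to o$, and $\norm{X_n}_{y_n}=1$. Then along a subsequence $(\Phi_n)_*X_n$ converges locally uniformly to a nonzero $X\in\sL$, and $\norm{X_n}_{y_n'}\to\norm{X}_q$ whenever $\Phi_n(y_n')\to q\in\Pc$.
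\item Suppose $\Phi_n'$ is also exhausting, and there are $y_n\in\Omega$ such that $\Phi_n(y_n)$ and $\Phi'_n(y_n)$ stay in a compact subset of $\Pc$. Then along a subsequence $\Phi'_n\Phi_n^{-1}$ converges locally uniformly to some $m\in\Aut(\Pc)$, and the inverses converge to $m^{-1}$.
\item If there are $y_n$ in a compact subset of $\Omega$ with $\Phi_n(y_n)$ in a compact subset of $\Pc$, then $\Omega$ is biholomorphic to the ball.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\Pc$ with the unit ball, so that $\Bb(0;r_n)\subset D_n\subset\Bb(0;1)$ with $r_n\to1$.

(1) The Kobayashi distance and metric, the Kobayashi-Eisenman volume, and the Bergman kernel on the diagonal are monotone under inclusion. So is the K\"ahler-Einstein volume, by the Schwarz lemma for volume forms~\cite{Y1978,MY1983}. Hence all of these converge. By Montel's theorem and polarization, the Bergman kernels converge with all derivatives.

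Yau's Schwarz lemma~\cite{Y1978} bounds the K\"ahler-Einstein metric of $D_n$ below by a fixed multiple of that of the ball. Since the determinants converge, these metrics are locally uniformly equivalent to the Euclidean metric. The logarithms of the volume densities are convergent potentials for them. The interior $C^{2,\alpha}$ estimate for the complex Monge-Amp\`ere equation with bounded Laplacian~\cite{W2012} shows that these potentials converge in $C^2_{\rm loc}$.

(2) Along any curve, the $1$-jet of a Killing field solves a linear differential equation whose coefficients are given by the curvature. So by (1) the holomorphic fields $(\Phi_n)_*X_n$ are locally uniformly bounded. Any limit is a holomorphic Killing field of a complete metric, and so lies in $\sL$. The norms converge by (1).

(3) By Montel's theorem and the maximum principle, the maps and their inverses subconverge to self-maps of the ball. These limits are inverse to each other.

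(4) The hypothesis implies that the squeezing function of $\Omega$ tends to $1$ along $y_n$. This function is continuous, and it takes the value $1$ only if $\Omega$ is biholomorphic to the ball~\cite{DGZ2012}.
\end{proof}

\section{The geometry near round points}

\subsection{Existence}

\begin{lemma}\label{lem:exist}
The boundary of a bounded domain $\Omega$ contains a Borel set of round points with positive measure in each of the following cases.
\begin{enumerate}
\item $\Omega$ lies in a ball whose boundary contains a point $\xi_0\in\partial\Omega$, and $\partial\Omega$ is $W^{2,p}$ near $\xi_0$ for some $p>2d-1$.
\item $\Omega$ is convex and its Gauss curvature is not almost everywhere zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near $\xi_0$ the boundary is $C^1$ and its inner unit normal $\nu$ is $W^{1,p}$. A continuous $W^{1,p}$ map on an open subset of $\Rb^{2d-1}$ is differentiable almost everywhere~\cite[Section 6.2]{EG}, and sends null sets to $\sigma$-null sets~\cite{MM1973}.

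Replace the given ball by a larger one $\Bb(b_0;R)$ tangent to it at $\xi_0$. Then $\xi_0$ is the only point of $\overline\Omega$ farthest from $b_0$. The set $\Sigma=\{b:\max_{y\in\overline\Omega}\norm{y-b}=R\}$ is the boundary of a convex body with non-empty interior. If $b\in\Sigma$ is near $b_0$, then a point $\xi\in\overline\Omega$ farthest from $b$ is near $\xi_0$, and $b=\xi+R\nu_\xi$. Let $F$ be the compact set of those $\xi\in\partial\Omega$ in a small closed neighborhood of $\xi_0$ for which $\Omega\subset\Bb(\xi+R\nu_\xi;R)$. Its image under $\xi\mapsto\xi+R\nu_\xi$ contains an open piece of $\Sigma$, so $\sigma(F)>0$. Every point of $F$ at which $\nu$ is differentiable is round.

(2) By Alexandrov's theorem the boundary has a second order expansion almost everywhere. By hypothesis $Q_\xi$ is positive definite on a set of positive measure. At such a point the subgradients of the convex function $\psi$ tend to $0$, which gives condition (1) of Definition~\ref{def:round}. Also $\re w\geq c\norm{(w,z)}^2$ on $\Omega$ near $\xi$. By convexity and boundedness this holds on all of $\Omega$ with a smaller $c$, which gives condition (3).
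\end{proof}

From now on $\Omega$ is a bounded domain with a Borel set of round points of positive measure. For a round point $\xi$ with inner unit normal $\nu_\xi$, put
\[
x(\xi,t)=\xi+t\nu_\xi,\qquad f_\xi(y)=\langle y-\xi,\nu_\xi\rangle.
\]
Thus $f_\xi$ is the coordinate $w$ of Definition~\ref{def:round}.

We may assume that our Borel set lies in a part of $\partial\Omega$ which is a single Lipschitz graph. Then $\nu_\xi$ and $Q_\xi$ are determined by limits of difference quotients of the graphing function, so they are Borel in $\xi$. By Egorov's theorem and inner regularity, there are a compact set $E$ of round points in this graph with $\sigma(E)>0$, a number $r\in(0,1)$, and a function $\omega$ with $\omega(s)\to0$ as $s\to0$, such that for all $\xi\in E$
\begin{equation}\label{eq:balls}
\Bb(x(\xi,r);r)\subset\Omega\subset\Bb(x(\xi,1/r);1/r)
\end{equation}
and, in the coordinates at $\xi$,
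\begin{equation}\label{eq:taylor}
\abs{\re w-Q_\xi(\im w,z)}\leq\omega(\norm{(w,z)})\norm{(w,z)}^2\qquad\text{for }(w,z)\in\partial\Omega.
\end{equation}
Any compact subset of $E$ with positive measure has the same properties.

From~\eqref{eq:balls} we get $\frac r2\norm{u}^2\leq Q_\xi(u)\leq\frac1{2r}\norm{u}^2$ and
\begin{equation}\label{eq:peak}
\re f_\xi(y)>\tfrac r2\norm{y-\xi}^2\qquad(\xi\in E,\ y\in\Omega).
\end{equation}
For $\xi,\eta\in E$, the point $\eta+r\nu_\eta-r\nu_\xi$ lies in $\overline\Omega$, while $\eta\notin\Bb(x(\xi,r);r)$. Therefore
\begin{equation}\label{eq:normal}
\tfrac r2\norm{\nu_\xi-\nu_\eta}^2\leq\re f_\xi(\eta)\leq\tfrac1{2r}\norm{\xi-\eta}^2.
\end{equation}
In particular $\nu$ is $(1/r)$-Lipschitz on $E$.

\subsection{Rescaling}
Given $\xi_n\in E$ and $t_n\to0^+$, let $\Lambda_n$ be the affine map given in the coordinates at $\xi_n$ by $\Lambda_n(w,z)=(w/t_n,z/\sqrt{t_n})$. Pass to a subsequence so that $Q_{\xi_n}(0,\cdot)$ converges to a positive definite form $Q$. Write $Q(z)=\norm{Hz}^2+\re h(z)$, with $H$ complex linear and invertible and $h$ a holomorphic quadratic form. The polynomial automorphism $N(w,z)=(w-h(z),Hz)$ maps $\Pc_Q=\{\re w>Q(z)\}$ onto $\Pc$.

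\begin{proposition}\label{prop:charts}
There is an exhausting sequence $\Phi_n:\Omega\to\Pc$ such that the maps $\Phi_n\circ(N\Lambda_n)^{-1}$ and their inverses converge to the identity locally uniformly on $\Pc$.
\end{proposition}

We call the $\Phi_n$ \emph{charts at} $(\xi_n,t_n)$. Note that $\Phi_n(x(\xi_n,\lambda t_n))\to\lambda o$, locally uniformly in $\lambda>0$.

\begin{proof}
Let $\Omega_n=\Lambda_n(\Omega)$. By~\eqref{eq:taylor}, every limit of points of $\partial\Omega_n$ lies in $\partial\Pc_Q$. Also $o\in\Omega_n$ and $-o\notin\Omega_n$ for large $n$. By connectedness, each compact subset of $\Pc_Q$ eventually lies in $\Omega_n$, and each compact subset of $\Cb^d\setminus\overline{\Pc_Q}$ eventually misses $\Omega_n$. By~\eqref{eq:peak},
\begin{equation}\label{eq:rough}
Q(z)<r^{-2}\re w\quad\text{on }\Omega_n.
\end{equation}
So for each $M$ the sets $\Omega_n\cap\{\abs w\leq M\}$ are uniformly bounded. A diagonal argument gives $M_n\to\infty$ and $\epsilon_n\to0^+$ with
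\begin{equation}\label{eq:fine}
Q(z)<\re w+\epsilon_n\quad\text{on }\Omega_n\cap\{\abs w\leq M_n^2\}.
\end{equation}

Since $Q$ is positive definite, $Q(e^{ib}z)\leq e^{C_1\abs b}Q(z)$ for some $C_1$ and all real $b$. Choose $\beta\in(0,1)$ with $C_1\tan(\beta\pi/2)\leq1$. On $\{\re w>0\}$ define
\[
\chi_n(w)=\exp\big(-(w/M_n)^\beta\big),\qquad\Psi_n(w,z)=(w+\epsilon_n,\chi_n(w)z).
\]
If $(w/M_n)^\beta=a+ib$, then $C_1\abs b\leq a$. So
\[
Q(\chi_n(w)z)\leq e^{-2a+C_1\abs b}Q(z)\leq\abs{\chi_n(w)}Q(z).
\]
We have $\abs{\chi_n}\leq1$, and for large $n$ we have $\abs{\chi_n(w)}\leq r^2$ whenever $\abs w\geq M_n^2$. Thus \eqref{eq:rough} and~\eqref{eq:fine} give $\Psi_n(\Omega_n)\subset\Pc_Q$. The maps $\Psi_n$ are injective, and they and their inverses converge to the identity locally uniformly on $\{\re w>0\}$. So $\Phi_n=N\Psi_n\Lambda_n$ has the required properties.
\end{proof}

The next lemma says that the charts can be centered so that many normal segments remain visible in the limit.

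\begin{lemma}\label{lem:spread}
Let $F\subset E$ be a Borel set with $\sigma(F)>0$, and let $t_n\to0^+$. There are $\xi_n\in F$ with the following property. For any subsequence with charts $\Phi_n$ at $(\xi_n,t_n)$, there is a set $\Ec\subset\partial\Pc$ of positive measure such that for each $q\in\Ec$ there are, along a further subsequence, points $\eta_n\in F$ with
\[
\Phi_n(x(\eta_n,\lambda t_n))\to q+\lambda o\qquad\text{for all }\lambda>0.
\]
\end{lemma}

\begin{proof}
Cover $F$ by $O(t_n^{-d+1/2})$ balls of radius $\sqrt{t_n}$ with centers in $F$. Cut the ball with center $\xi$ into $O(t_n^{-1/2})$ slabs, on each of which $\im f_\xi$ varies by at most $t_n$. One of these $O(t_n^{-d})$ pieces meets $F$ in a set $F_n$ with $\sigma(F_n)\geq ct_n^d$. Pick $\xi_n\in F_n$.

Since $\nu$ is Lipschitz on $E$, in the coordinates at $\xi_n$ we have $\abs{\im w}\leq Ct_n$ and $\norm z\leq2\sqrt{t_n}$ on $F_n$. By~\eqref{eq:normal}, the projection $(w,z)\mapsto(\im w,z)$ is $2$-bi-Lipschitz on $F_n$ for large $n$. So the images of $F_n$ under $(w,z)\mapsto(\im w/t_n,z/\sqrt{t_n})$ lie in a fixed ball and have Lebesgue measure at least $c$. Along any subsequence, the points $(v,z)$ which belong to infinitely many of these images therefore form a set of positive measure.

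For such a point let $\eta_n\in F_n$ be its preimages. Then $\Lambda_n(\eta_n)\to(Q(z)+iv,z)$ by~\eqref{eq:taylor}. Since $\nu_{\eta_n}-\nu_{\xi_n}\to0$, we get $\Lambda_n(x(\eta_n,\lambda t_n))\to(Q(z)+iv+\lambda,z)$. So we can take $\Ec$ to be the set of the points $N(Q(z)+iv,z)$.
\end{proof}

\subsection{A volume estimate}
For small $\tau,t>0$ define
\[
S_\tau=\{x(\xi,s):\xi\in E,\ 0<s\leq\tau\},\qquad W_t=\{x(\xi,s):\xi\in E,\ t\leq s\leq2t\}.
\]

\begin{lemma}\label{lem:volume}
For small $t$ we have $\Vol(W_t)\geq ct^{-d}$, and $K_\Omega(y_0,\cdot)\leq\frac12\log(1/t)+C$ on $W_t$.
\end{lemma}

\begin{proof}
The points $x(\xi,r)$, $\xi\in E$, form a compact subset of $\Omega$. So the distance bound follows from the inner ball in~\eqref{eq:balls}.

Let $y=x(\xi,s)$ and $y'=x(\xi',s')$ with $s,s'\leq r/2$. These points have Euclidean distance $s$ and $s'$ from $\partial\Omega$, so $\abs{s-s'}\leq\norm{y-y'}$. By~\eqref{eq:normal},
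\[
\norm{\xi-\xi'}\leq2\norm{y-y'}+\tfrac12\norm{\xi-\xi'}.
\]
Thus $(\xi,s)\mapsto x(\xi,s)$ is bi-Lipschitz on $E\times(0,r/2]$, and $W_t$ has Lebesgue measure at least $ct$.

The real Jacobian of $\Lambda_n$ is $t_n^{-d-1}$. By Proposition~\ref{prop:charts} and Lemma~\ref{lem:exhaust}(1), every sequence $(\xi_n,t_n)$ with $t_n\to0$ has a subsequence along which $t_n^{d+1}$ times the density of $\Vol$ at $x(\xi_n,t_n)$ has a finite positive limit. So the density at $x(\xi,s)$ is comparable to $s^{-d-1}$, uniformly for $\xi\in E$ and small $s$. The volume bound follows.
\end{proof}

\section{Properness along the normal segments}

\begin{theorem}\label{thm:proper}
Suppose $\Omega$ is not biholomorphic to the ball. After replacing $E$ by a compact subset of positive measure, the following holds. For every $D>0$ there is $\tau>0$ such that
\[
G(D,\tau)=\{\varphi\in\Aut(\Omega):K_\Omega(\varphi(y),y')\leq D\text{ for some }y,y'\in S_\tau\}
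\]
is relatively compact in $\Aut(\Omega)$.
\end{theorem}

For the rest of the section we assume that $\Omega$ is not biholomorphic to the ball. We say that a sequence $\varphi_n\in\Aut(\Omega)$ \emph{turns over $E$} if there are $\xi_n,\eta_n\in E$, numbers $s_n,t_n\to0^+$, charts $\Phi_n$ at $(\xi_n,s_n)$, and charts $\Phi_n'$ at $(\eta_n,t_n)$ such that
\begin{equation}\label{eq:turn}
\Phi_n'\varphi_n\Phi_n^{-1}\to m\in\Aut(\Pc)\qquad\text{and}\qquad m(\infty)\neq\infty.
\end{equation}

\begin{lemma}\label{lem:turn}
If no sequence turns over $E$, then the conclusion of Theorem~\ref{thm:proper} holds for $E$.
\end{lemma}

\begin{proof}
Fix $D$. A chart at $(\xi_n,t_n)$ eventually maps the closed $K_\Omega$-ball of radius $D+1$ about $x(\xi_n,t_n)$ into the closed $K_\Pc$-ball of radius $D+2$ about $o$. For large $n$ the latter is a compact subset of the image of the chart. So we can choose $\tau\leq r$ such that all closed $K_\Omega$-balls of radius $D+1$ with center in $S_\tau$ are compact.

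Suppose $\varphi_n\in G(D,\tau)$ leaves every compact set. Choose $\xi_n,\eta_n\in E$ such that
\begin{equation}\label{eq:close}
K_\Omega\big(\varphi_n(x(\xi_n,s)),x(\eta_n,t)\big)\leq D
\end{equation}
has a solution $(s,t)\in(0,\tau]^2$. Let $(s_n,t_n)$ be a solution for which $st$ is largest. Pass to a subsequence so that $\xi_n,\eta_n,s_n,t_n$ converge.

If $s_n$ and $t_n$ have positive limits, then the points $x(\xi_n,s_n)$ and their images under $\varphi_n$ stay in a compact subset of $\Omega$. This contradicts the properness of the action.

Suppose that $t_n\to0$ and $s_n\not\to0$, and take charts $\Phi'_n$ at $(\eta_n,t_n)$. Lemma~\ref{lem:exhaust}(4), applied to $\Phi'_n\varphi_n$ and the points $x(\xi_n,s_n)$, shows that $\Omega$ is the ball. The case where only $s_n\to0$ is excluded in the same way, using $\varphi_n^{-1}$.

So $s_n,t_n\to0$. By Lemma~\ref{lem:exhaust}(3) we may assume that $\Phi_n'\varphi_n\Phi_n^{-1}\to m\in\Aut(\Pc)$, and by hypothesis $m(\infty)=\infty$. By~\eqref{eq:fix} there are $\mu>0$ and $\lambda>\max\{1,1/\mu\}$ with $K_\Pc(m(\lambda o),\mu\lambda o)<D$. Then for large $n$ the pair $(\lambda s_n,\mu\lambda t_n)$ lies in $(0,\tau]^2$ and solves~\eqref{eq:close}. This contradicts maximality.
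\end{proof}

It remains to exclude turning sequences.

\subsection{Case 1: $\Aut(\Omega)$ is discrete}

\begin{lemma}\label{lem:nondiscrete}
If $\varphi_n\in\Aut(\Omega)$ and $\varphi_n(y_0)\to\xi\in E$, then $\Aut(\Omega)$ is not discrete.
\end{lemma}

\begin{proof}
Assume $\xi=0$ and write $\nu=\nu_\xi$. By~\eqref{eq:peak} and Harnack's inequality for $\re f_\xi\circ\varphi_n$, we have $\varphi_n\to0$ locally uniformly.

Let $\theta_n\nearrow\pi/2$. By Definition~\ref{def:round}(1) there are $\delta_n>0$ such that $y+\zeta\nu\in\Omega$ whenever $y\in\Omega\cap\Bb(0;\delta_n)$ and $\zeta$ lies in the closed sector
\[
\Sigma_n=\{\zeta\in\Cb:\abs\zeta\leq\delta_n,\ \abs{\arg\zeta}\leq\theta_n\}.
\]
Exhaust $\Omega$ by increasing domains $U_n\Subset\Omega$, with $\Bb(y_0;3a)\subset U_1$ for some $a>0$. After passing to a subsequence of the $\varphi_n$, we have $\varphi_n(U_n)\subset\Bb(0;\delta_n/4)$. For $\zeta\in\Sigma_n$ define an injective holomorphic map $h_{n,\zeta}:U_n\to\Omega$ by
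\[
h_{n,\zeta}(y)=\varphi_n^{-1}(\varphi_n(y)+\zeta\nu).
\]

Let $B'$ and $B$ be the closed balls about $y_0$ of radius $a$ and $2a$, and fix $\epsilon\in(0,a/2)$. We have $h_{n,0}=\id$, and $h_{n,\zeta}(U_n)\cap U_n=\emptyset$ when $\abs\zeta\geq\delta_n/2$. So there is a $\zeta_n\in\Sigma_n$ of least modulus with $\max_B\norm{h_{n,\zeta_n}-\id}=\epsilon$. Put $s_n=\abs{\zeta_n}$.

Let $\zeta\in\Sigma_n$ with $\abs\zeta\leq s_n$. By the Cauchy estimates, $\|h_{n,\zeta}'-I\|\leq1/2$ on $B'$. Also $\partial_\zeta h_{n,\zeta}(y)=h_{n,\zeta}'(y)V_n(y)$, where $V_n(y)=\varphi_n'(y)^{-1}\nu$. Integrating from $0$ to $\zeta$ gives
\begin{equation}\label{eq:flow}
\tfrac12\abs\zeta\norm{V_n(y)}\leq\norm{h_{n,\zeta}(y)-y}\leq\tfrac32\abs\zeta\norm{V_n(y)}\qquad(y\in B').
\end{equation}
In particular $s_n\norm{V_n}\leq2\epsilon$ on $B'$.

Put $\zeta_n^\pm=s_ne^{\pm i\theta_n}$. By Montel's theorem we may assume that $h_{n,\zeta_n}\to h$ and $h_{n,\zeta_n^\pm}\to h_\pm$ locally uniformly on $\Omega$. Then $h$ is not the identity on $B$, and hence not on $B'$. By~\eqref{eq:flow}, $h_+\neq\id$. The Jacobians of $h_\pm$ do not vanish on $B'$, so by Hurwitz's theorem they vanish nowhere. Every value of $h_\pm$ is therefore a value of the approximating maps for large $n$, and so $h_\pm(\Omega)\subset\Omega$.

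On $B'$, the composition of $h_{n,\zeta_n^+}$ and $h_{n,\zeta_n^-}$ in either order equals $h_{n,2s_n\cos\theta_n}$. By~\eqref{eq:flow} this tends to the identity. So $h_+\in\Aut(\Omega)$, with inverse $h_-$, and $0<\max_B\norm{h_+-\id}\leq\epsilon$. Letting $\epsilon\to0$ gives infinitely many automorphisms which map $y_0$ into $B$. Since the action is proper, $\Aut(\Omega)$ is not discrete.
\end{proof}

Now suppose $\Aut(\Omega)$ is discrete. By the lemma, the orbit of $y_0$ has positive Euclidean distance from $E$. So by~\eqref{eq:peak} the positive harmonic functions $\re f_\eta\circ\varphi$, for $\eta\in E$ and $\varphi\in\Aut(\Omega)$, have a common positive lower bound at $y_0$. Apply Harnack's inequality, first on the compact set $\{x(\xi,r):\xi\in E\}$ and then in the inner balls of~\eqref{eq:balls}. We obtain $c>0$ with
\begin{equation}\label{eq:harnack}
\re f_\eta\big(\varphi(x(\xi,s))\big)\geq cs\qquad(\xi,\eta\in E,\ \varphi\in\Aut(\Omega),\ 0<s\leq r).
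\end{equation}

Suppose $\varphi_n$ turns over $E$. Then so does $\varphi_n^{-1}$, with $s_n$ and $t_n$ exchanged, so we may assume $s_n\geq t_n$. Let $\Lambda'_n$ and $N'$ be the maps associated with $\Phi'_n$. For fixed $\lambda>0$,
\[
\Lambda_n'\varphi_n(x(\xi_n,\lambda s_n))\to(N')^{-1}(m(\lambda o)).
\]
The first coordinate of $\Lambda_n'$ is $f_{\eta_n}/t_n$. So by~\eqref{eq:harnack} the first coordinate of the limit has real part at least $c\lambda$. But by~\eqref{eq:move} the limit stays bounded as $\lambda\to\infty$. This contradiction and Lemma~\ref{lem:turn} prove Theorem~\ref{thm:proper} in Case 1.

\subsection{Case 2: $\Aut(\Omega)$ is not discrete}
Here $\gL\neq0$. Write $\norm{X}_{\xi,t}=\norm{X}_{x(\xi,t)}$. Given charts $\Phi_n$ at $(\xi_n,t_n)$ and nonzero $X_n\in\gL$, a \emph{blow-up} of $X_n$ is a subsequential limit of $(\Phi_n)_*X_n/\norm{X_n}_{\xi_n,t_n}$. By Lemma~\ref{lem:exhaust}(2), blow-ups exist and are nonzero elements of $\sL$.

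Fix $L>C_0^8$, with $C_0$ as in~\eqref{eq:weights}. For nonzero $X\in\gL$ define
\[
\Theta_X(\xi,t)=\frac{\norm{X}_{\xi,t/L}}{\norm{X}_{\xi,t}}.
\]
This is continuous in $(X,\xi,t)$ and unchanged when $X$ is rescaled.

\begin{lemma}\label{lem:three}
There is $\tau_0\in(0,r/L)$ such that for all nonzero $X\in\gL$, $\xi\in E$, and $t\leq\tau_0$:
\begin{enumerate}
\item if $\Theta_X(\xi,Lt)\geq L^{3/4}$, then $\Theta_X(\xi,t)\geq L^{3/4}$;
\item if $\Theta_X(\xi,t)\leq L^{-3/4}$, then $\Theta_X(\xi,Lt)\leq L^{-3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=\pm3/4$. Then $\abs{j/2-\alpha}\geq1/4$ for every integer $j$. So for nonzero $X\in\sL$, \eqref{eq:weights} gives
\[
\max\big\{L^{-\alpha}\norm X_{Lo},\,L^\alpha\norm X_{o/L}\big\}\geq C_0^{-2}L^{1/4}\norm X_o>\norm X_o.
\]
It follows that for all sufficiently small $t$, all $\xi\in E$, and all nonzero $X\in\gL$,
\[
\max\big\{L^{-\alpha}\norm X_{\xi,Lt},\,L^\alpha\norm X_{\xi,t/L}\big\}>\norm X_{\xi,t}.
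\]
Indeed, a blow-up of a sequence of counterexamples would violate the first inequality. Taking $\alpha=-3/4$ gives (1), and taking $\alpha=3/4$ gives (2).
\end{proof}

Fix a nonzero $X\in\gL$.

\begin{lemma}\label{lem:grow}
For almost every $\xi\in E$ there is an integer $k\geq0$ with $\Theta_X(\xi,\tau_0L^{-k})\geq L^{3/4}$.
\end{lemma}

\begin{proof}
Suppose the set $F$ where this fails has positive measure. Apply Lemma~\ref{lem:spread} to $F$ and $t_n=\tau_0L^{-n}$. Pass to a subsequence along which $X$ has a blow-up $X_\infty$, and let $\Ec$ be the corresponding subset of $\partial\Pc$. For $q\in\Ec$ and $j\geq0$ we obtain
\[
\norm{X_\infty}_{q+L^{-j-1}o}\leq L^{3/4}\norm{X_\infty}_{q+L^{-j}o}.
\]
So $\abs{X_\infty}_{q+\lambda o}=O(\lambda^{-3/4})$ along $\lambda=L^{-j}$. Since $\rho(q+\lambda o)=\lambda$, formula~\eqref{eq:metric} shows that $\partial\rho(X_\infty)$ vanishes at $q$.

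Write $X_\infty=(P_1,P')$, with holomorphic polynomial entries. The polynomial
\[
\partial\rho(X_\infty)=\tfrac12P_1(w,z)-\langle P'(w,z),z\rangle
\]
vanishes on a subset of $\partial\Pc$ of positive measure, hence on all of $\partial\Pc$. For fixed $z$ it is holomorphic in $w$ and vanishes on a line, so it vanishes identically. Differentiating in $\bar z$ gives $P'=0$, and then $P_1=0$. This contradicts $X_\infty\neq0$.
\end{proof}

Choose $k$ such that the compact set $\{\xi\in E:\Theta_X(\xi,\tau_0L^{-k})\geq L^{3/4}\}$ has positive measure, and replace $E$ by this set. With $\tau_1=\tau_0L^{-k}$, Lemma~\ref{lem:three}(1) gives
\begin{equation}\label{eq:X}
\Theta_X(\xi,\tau_1L^{-j})\geq L^{3/4}\qquad(\xi\in E,\ j\geq0).
\end{equation}
Suppose, for a contradiction, that $\varphi_n$ turns over this set $E$, with the notation of~\eqref{eq:turn}.

\medskip
\noindent\textbf{Step 1:} \emph{There are $\eta\in E$, $\tau_2>0$, and a nonzero $Y\in\gL$ with}
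\begin{equation}\label{eq:Y}
\Theta_Y(\eta,\tau_2L^{-j})\leq L^{-3/4}\qquad(j\geq0).
\end{equation}

First we note that every blow-up $X_\infty$ of $X$, in charts centered in $E$, lies in $\Rb T$. Indeed, if the charts have scales $s_n$, we can pass to a subsequence and choose integers $j_n\to\infty$ such that $\tau_1L^{-j_n}/s_n\to\lambda_0>0$. Then~\eqref{eq:X} gives $\norm{X_\infty}_{\lambda o}=O(\lambda^{-3/4})$ as $\lambda\to\infty$ along $\lambda_0L^j$. By~\eqref{eq:weights}, $X_\infty\in\sL_{-2}$.

Let $Y_n=(\varphi_n)_*X$. By~\eqref{eq:turn}, along a subsequence $(\Phi_n')_*Y_n/\norm X_{\xi_n,s_n}$ converges to a nonzero multiple of $m_*T$. Apply~\eqref{eq:move} to $m^{-1}$ and use~\eqref{eq:T}. For large $\lambda$ we get
\[
\norm{m_*T}_{\lambda o}=\frac{\norm T_o}{\rho(m^{-1}(\lambda o))}\geq c\lambda.
\]
So there is an integer $l\geq1$ with $\norm{m_*T}_{L^{l-1}o}<L^{-3/4}\norm{m_*T}_{L^lo}$. Hence $\Theta_{Y_n}(\eta_n,L^lt_n)\leq L^{-3/4}$ for large $n$. By Lemma~\ref{lem:three}(2),
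\[
\Theta_{Y_n}(\eta_n,L^jt_n)\leq L^{-3/4}\qquad\text{whenever }j\geq l\text{ and }L^jt_n\leq\tau_0.
\]
Choose integers $l_n\to\infty$ with $L^{l_n}t_n\in(\tau_0/L,\tau_0]$. Since $\gL$ is finite dimensional, we may assume that $L^{l_n}t_n\to\tau_2$, $\eta_n\to\eta$, and $Y_n/\norm{Y_n}_{y_0}\to Y\neq0$. Then~\eqref{eq:Y} follows by continuity.

\medskip
\noindent\textbf{Step 2:} \emph{There is $Z\in\gL$ with the following property. If $u_n\to0^+$ and $\Phi_n$ are charts at $(\eta,u_n)$, then along a subsequence $(\Phi_n)_*Z$ converges to $A$ or to $-A$.}

\smallskip
Let $X_\infty$ and $Y_\infty$ be simultaneous blow-ups of $X$ and $Y$ in such charts. We know that $X_\infty\in\Rb T$. In the same way, \eqref{eq:Y} gives $\norm{Y_\infty}_{\lambda o}=O(\lambda^{3/4})$ along a sequence $\lambda\to0$, so $Y_\infty\in\Rb T'$. Put $Z=[X,Y]$. Since $[T,T']=-2A$, we have $Z\neq0$, and the blow-up of $Z$ is $\pm A/\norm A_o$.

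Choose bases of $\gL$ which are orthonormal for $\norm\cdot_{\eta,u_n}$. Along a subsequence, their images under $(\Phi_n)_*$ converge to an orthonormal basis of a subspace $\mathfrak h\subset\sL$, which contains $X_\infty$. Brackets and inner products converge. So $\mathfrak h$ is invariant under $\ad A$, and the matrices of $\ad(Z)/\norm Z_{\eta,u_n}$ converge to the matrix of $\pm\ad(A)|_{\mathfrak h}/\norm A_o$. As $T\in\mathfrak h$, the spectral radius of $\ad(A)|_{\mathfrak h}$ is $1$. If $\varrho$ is the spectral radius of $\ad Z$ on $\gL$, we conclude that
\[
\varrho/\norm Z_{\eta,u_n}\to1/\norm A_o.
\]
Thus $\varrho>0$ and $(\Phi_n)_*Z\to\pm\varrho A$. The number $\varrho$ does not depend on the sequence $u_n$, so we can replace $Z$ by $Z/\varrho$.

\medskip
\noindent\textbf{Step 3:} \emph{An orbit of $Z$ follows the normal segment at $\eta$.}

\smallskip
Let $b=\min_\Pc\abs A$. This minimum is attained only on the axis. So there is $\epsilon>0$ such that every $q$ with $K_\Pc(q,o)\leq1$ and $\abs A_q\leq b+\epsilon$ satisfies $K_\Pc(q,\lambda o)\leq1/2$ for some $\lambda>0$. Necessarily $\lambda\leq e^3$.

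We claim that the following holds for all sufficiently small $t$. If $K_\Omega(y,x(\eta,t))\leq1$ and $\abs Z_y\leq b+\epsilon$, then one of the two points $\exp(\pm4Z)(y)$ has distance at most $1$ from $x(\eta,t')$ for some $t'\in(0,t/2]$.

Suppose not, and take counterexamples $y_n$ with $t=u_n\to0$. By Step 2 we may assume that $\Phi_n(y_n)\to q\in\Pc$ and, after possibly changing the sign of $Z$, that $(\Phi_n)_*Z\to-A$. Then $K_\Pc(q,o)\leq1$ and $\abs A_q\leq b+\epsilon$. Choose $\lambda$ as above. By continuous dependence for differential equations, $\Phi_n(\exp(4Z)(y_n))\to a_{e^{-4}}(q)$. Therefore
\[
K_\Omega\big(\exp(4Z)(y_n),\,x(\eta,e^{-4}\lambda u_n)\big)\to K_\Pc(q,\lambda o)\leq1/2.
\]
Since $e^{-4}\lambda<1/2$, this is a contradiction, and the claim is proved.

By Step 2, $\abs Z_{x(\eta,t)}\to b$ as $t\to0$. So the claim applies to $y=x(\eta,t)$ when $t$ is small. The function $\abs Z$ is constant along the orbits of $Z$, so the claim can be iterated. We obtain $\psi_n\in\exp(\Rb Z)$ and $u_n\to0^+$ with $K_\Omega(\psi_n(y),x(\eta,u_n))\leq1$.

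\medskip
Finally, let $\Phi_n$ be charts at $(\eta,u_n)$. Lemma~\ref{lem:exhaust}(4), applied to $\Phi_n\psi_n$ and the point $y$, shows that $\Omega$ is biholomorphic to the ball. This contradiction shows that no sequence turns over $E$. By Lemma~\ref{lem:turn}, the proof of Theorem~\ref{thm:proper} is complete.\qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}

Every bounded domain touches an enclosing sphere. So Theorem~\ref{thm:main} follows from Lemma~\ref{lem:exist}(1) and Theorem~\ref{thm:general}(1).

Let $\Omega$ and $\Gamma$ be as in Theorem~\ref{thm:general}, and let $E$ be given by Theorem~\ref{thm:proper}. For $D>0$ choose $\tau$ as in that theorem. Then $\Fc=\Gamma\cap G(D,\tau)$ is finite.

\subsection{Volume growth}
Take $D=1$. The map $\pi$ is at most $\abs\Fc$-to-one on $S_\tau$. So Lemma~\ref{lem:volume} gives
\begin{equation}\label{eq:layer}
\Vol(\pi(W_t))\geq\Vol(W_t)/\abs\Fc\geq ct^{-d}
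\end{equation}
for small $t$. By the same lemma there is $C$ such that, for large $R$ and $t=Ce^{-2R}$, the set $W_t$ lies in the Kobayashi ball of radius $R$ about $y_0$. Hence $V_\Gamma(R)\geq ce^{2dR}$, which proves (1).

\subsection{Entropy}
Let $g$ be the Bergman or K\"ahler-Einstein metric. On the ball, $g$-length equals $\kappa$ times Kobayashi length for some constant $\kappa>0$, so the volume entropy of the ball is $2d/\kappa$. By Proposition~\ref{prop:charts} and Lemma~\ref{lem:exhaust}(1), the $g$-length of the vector $t\nu_\xi$ at $x(\xi,t)$ tends to $\kappa/2$ as $t\to0$, uniformly in $\xi\in E$. Integrating along the normal segments shows that $W_t$ lies within $g$-distance $(\kappa/2+o(1))\log(1/t)$ of $y_0$. Together with~\eqref{eq:layer}, this proves (2).

\subsection{Displacement}
Let $D>0$ be arbitrary. We will find $y\in S_\tau$ with $K_\Omega(y,\gamma y)>D$ for all $\gamma\in\Gamma\setminus\{1\}$. Only the elements of $\Fc\setminus\{1\}$ need to be considered.

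Fix $t_n\to0^+$, apply Lemma~\ref{lem:spread} with $F=E$, and put $x_n=x(\xi_n,t_n)$. Pass to a subsequence with charts $\Phi_n$ such that, for each $\gamma\in\Fc\setminus\{1\}$, either $K_\Omega(x_n,\gamma x_n)\to\infty$ or $\Phi_n\gamma\Phi_n^{-1}\to m_\gamma\in\Aut(\Pc)$.

Suppose $m_\gamma=\id$. Then $\Phi_n\gamma^j\Phi_n^{-1}\to\id$ for every $j$. So all powers of $\gamma$ lie in $\Fc$, and $\gamma$ has finite order $k$. The maps $\frac1k\sum_{j=1}^k\Phi_n\gamma^j\Phi_n^{-1}$ converge to the identity, so for large $n$ they are injective on a fixed neighborhood of $o$. They are also invariant under precomposition with $\Phi_n\gamma\Phi_n^{-1}$. This forces $\gamma=1$, a contradiction.

So no $m_\gamma$ is the identity, and the fixed points of the $m_\gamma$ form a null subset of $\partial\Pc$. Choose $q\in\Ec$ outside this set. As $\lambda\to0$, the points $q+\lambda o$ and $m_\gamma(q+\lambda o)$ tend to distinct boundary points of the ball. So we can fix $\lambda$ such that their distance exceeds $D$ for every $m_\gamma$. Let $\eta_n$ be given by Lemma~\ref{lem:spread}. The points $x(\eta_n,\lambda t_n)$ stay at bounded distance from $x_n$. Hence for large $n$ every $\gamma\in\Fc\setminus\{1\}$, of either type, moves them by more than $D$. This proves (3).\qed

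\section{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $d\geq2$, $\Omega=\{y\in\Cb^d:\norm y^2+\abs{y_1}^4<1\}$, and $y_0=0$. Let $\Gamma_k$ be the group generated by $y\mapsto e^{2\pi i/k}y$. Then $\Omega$ is not biholomorphic to the ball, and there is $C>0$ such that
\[
V_{\Gamma_k}(R)\leq\frac Ck\,e^{2dR}\qquad(k\geq1,\ R>0).
\]
Moreover, equality holds in Theorem~\ref{thm:general}(2) for each $\Gamma_k$.
\end{proposition}

\begin{proof}
A biholomorphism from $\Omega$ to the ball could be chosen to fix $0$. It would then be linear, by H. Cartan's theorem on circular domains. Since $\Omega$ is Reinhardt, it would have the form $\{\sum c_j\abs{y_j}^2<1\}$, which is false.

The domain is smooth and strongly convex, so \eqref{eq:balls} and~\eqref{eq:taylor} hold with $E=\partial\Omega$. By the proof of Lemma~\ref{lem:volume}, the density of $\Vol$ is at most $C\operatorname{dist}(\cdot,\partial\Omega)^{-d-1}$. As $\Omega$ is convex and balanced, the Kobayashi ball of radius $R$ about $0$ is $(\tanh R)\Omega$. Its volume is therefore at most $C(1-\tanh R)^{-d}\leq Ce^{2dR}$. Passing to the quotient by $\Gamma_k$ divides this volume by $k$.

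Finally, let $g$ and $\kappa$ be as in Section 5.2. By Proposition~\ref{prop:charts} and Lemma~\ref{lem:exhaust}(1), the ratio of $g$-length to Kobayashi length tends uniformly to $\kappa$ at $\partial\Omega$. So for each $\epsilon\in(0,\kappa)$ the $g$-distance from $0$ is at least $(\kappa-\epsilon)K_\Omega(0,\cdot)-C_\epsilon$. Hence the volume entropy is at most $2d/\kappa$.
\end{proof}

\end{document}
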